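\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}

\title{\bf Endogenous Issues without Linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lipnowski and Ravid (2026) show that a receiver who must respond linearly to a $k$-dimensional message learns $k$ issues from the sender's perspective. I remove the linearity. If the state is elliptical, every equilibrium of every communication protocol, even with noise, mediation, message costs, or bias, has the second moments of a lottery over such linear outcomes. No other prior has this property for all senders. If the state is Gaussian, every equilibrium of unbiased cheap talk conveys at least as many issues' worth of information as its action set has dimensions, with equality exactly for the linear equilibria. Under any prior, a continuous action rule must be linear. A smooth response to messages need not be.
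\end{abstract}

\section{Introduction}

A manager who briefs an owner can be brief in many ways. She can quote one figure, place her division in a category, mention whichever problem is most pressing, or pass her report through an assistant who edits it. Each method leaves the owner better informed about some aspects of his decision than about others. Can the choice of method change which aspects those are?

Lipnowski and Ravid (2026), henceforth LR, analyze one method. Their players agree on the ideal $n$-dimensional action but weigh errors differently, and their receiver must respond to a $k$-dimensional message through a linear map of full rank. The prior and the sender's priorities determine a \emph{perspective}: a list of $n$ uncorrelated issues across which her loss is separable. LR's main result, their Proposition~1, says that the equilibria are the ways of revealing $k$ of these issues and omitting the rest. Linearity drives both halves of their argument. It makes the sender's reply a linear projection and the receiver's reply a regression.

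This paper drops linearity and obtains three results.

First, the sender's perspective governs all communication. If the state is elliptical, then in every equilibrium of every protocol, the receiver's actions on the issues of some sender perspective are uncorrelated. As far as second moments go, an equilibrium only determines what fraction $\lambda_i$ of each issue gets through, and LR's outcomes are those with $\lambda_i\in\{0,1\}$. Messages may be discrete or continuous, noisy, mediated, or costly, and the sender may be biased. Ellipticity, which LR also use to interpret their model as ordinary cheap talk, is necessary for this conclusion.

Second, LR's equilibria are the least informative ones of their dimension. With a Gaussian state, the action set of every equilibrium of unbiased cheap talk has a tangent space at almost every action taken. I show that $\sum_i\lambda_i$ is at least the expected dimension of this space, with equality if and only if the equilibrium is linear. No regularity is assumed. It follows that LR's worst-case payoffs are the worst-case payoffs among all $k$-dimensional equilibria.

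Third, I ask when LR's conclusion holds word for word. For any prior, it holds if the action depends continuously on the state. One might hope that it also holds whenever the receiver's response is continuously differentiable with full rank, at least for generic priorities. I disprove this on an open set of priorities.

\paragraph{Related literature.}
The framework is that of Crawford and Sobel (1982). Besides LR, the closest paper is Bizzotto and Hancart (2026). They study common-interest communication through a one-dimensional score and show that, under quadratic loss, an equilibrium score is linear or a coarsening of a linear score. Proposition~\ref{p:cont} is in the same spirit. It excludes coarsenings but allows any message dimension. My other results apply to equilibria that are not scores. Kaz{\i}kl{\i}, Gezici, and Y\"uksel (2023) give geometric conditions for equilibrium with a biased sender. Tamura (2018) and Munif, Varma, and Lasaulce (2026) obtain spectral characterizations when the sender can commit.

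Equilibria of unbiased cheap talk are what statisticians call self-consistent sets. These include principal curves (Hastie and Stuetzle, 1989; Duchamp and Stuetzle, 1996). The principal subspace theorem says that, for elliptical laws, the \emph{span} of such a set is spanned by principal components (Tarpey, Li, and Flury, 1995; Tarpey and Flury, 1996; see also Luschgy and Pag\`es, 2002). That theorem is silent when the actions span $\real^n$. Proposition~\ref{p:align} implies it and restricts the entire covariance matrix.

Several tools are borrowed. Lemma~\ref{l:relabel} is a form of cyclical monotonicity (Rochet, 1987), and deviations that preserve the distribution of messages are central to Lin and Liu (2024). The last step in the proof of Proposition~\ref{p:nec} is Eaton's (1986) characterization of spherical laws. The convex function in the proof of Proposition~\ref{p:dim} is due to Asplund (1973), and Hansen and Sokol (2014) combine it with Stein's identity to compute degrees of freedom. The comparison with dimension is, to my knowledge, new.

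\section{Unrestricted communication}

The state $\omega\in\real^n$, $n\ge2$, has mean zero and a positive definite covariance matrix $V$. It is \textbf{elliptical} if the law of $V^{-1/2}\omega$ is invariant under orthogonal maps. A sender (she) observes $\omega$, and a receiver (he) chooses $a\in\real^n$. Their respective losses are
\[
(a-\omega-b)^\top S(a-\omega-b)+c\qquad\text{and}\qquad (a-\omega)^\top R(a-\omega).
\]
Here $S$ and $R$ are positive definite, $b\in\real^n$ is a bias, and $c$ is any cost that the sender incurs while communicating. LR's main model has $b=0$ and $c=0$. A player's \textbf{payoff} is the reduction in expected loss relative to $a=0$ and $c=0$.

A \textbf{protocol} is any game played before the action is taken whose rules and costs do not depend on the state. It may involve several rounds, noise, or a mediator. An \textbf{outcome} specifies the law $Q(\cdot\mid\omega)$ of $(a,c)$ in each state, with $\E|a|^2$ and $\E|c|$ finite. I call it an \textbf{equilibrium outcome} if it meets two conditions:
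\begin{itemize}
\item[(S)] For all $\omega,\omega'$ in a set of probability one, a sender in state $\omega$ weakly prefers $Q(\cdot\mid\omega)$ to $Q(\cdot\mid\omega')$.
\item[(R)] $\E[\omega-a]=0$ and $\E[(\omega-a)a^\top]=0$.
\end{itemize}
Condition (S) holds in any Bayes--Nash equilibrium, because the sender can behave as though the state were $\omega'$. Condition (R) is the first-order condition against replacing $a$ with $(I+\varepsilon K)a+\varepsilon z$, for a matrix $K$ and a vector $z$. It holds whenever the receiver may make such adjustments, however restricted he is otherwise. It also holds in LR's game, where small linear adjustments are allowed and $\E a=0$ because the sender's reply is linear.

\textbf{Plain talk} is the ordinary game with $b=0$, $c=0$, one noiseless message from an arbitrary set, and an unrestricted receiver. Let $M$ be the support of the law of $a$, and measure distance by the norm $(z^\top Sz)^{1/2}$. The equilibrium outcomes of plain talk are those in which, almost surely,
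\begin{equation}\label{e:plain}
a\text{ is a nearest point to $\omega$ in }M,\qquad \E[\omega\mid a]=a.
\end{equation}

Following LR, an \textbf{$S$-perspective} is a matrix $P=[p_1\cdots p_n]$ such that $P^\top VP=I$ and $S=P\diag(\sigma)P^\top$ for some weights $\sigma_i>0$. One always exists. It is unique up to order and signs when the weights are distinct. Write $\omega^P=P^\top\omega$ and $a^P=P^\top a$, and let $v_i=p_i^\top VRVp_i>0$ be the value of issue $i$ to the receiver. An outcome is \textbf{linear} if, for some $S$-perspective $P$ and some $J\subseteq\{1,\dots,n\}$,
\[
a_i^P=\omega_i^P\,\one\{i\in J\}\quad\text{almost surely, for every }i.
\]
LR's Proposition~1 states that the equilibrium outcomes of their game are the linear outcomes with $|J|=k$.

\section{An example}\label{s:ex}

Take LR's owner and manager, who must budget for two products. Let $\omega$ be standard Gaussian, and let
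\[
S=\begin{bmatrix}3&1\\1&3\end{bmatrix},\qquad R=\begin{bmatrix}98&0\\0&2\end{bmatrix}.
\]
The manager's issues are the total budget and the difference between the budgets. Their weights are $\sigma=(4,2)$, and their values to the owner are $v=(50,50)$. With $k=1$, she reveals one of them and he gets $50$.

Plain talk allows something else. The manager can name the issue on which $\sigma_i(\omega_i^P)^2$ is larger and report its value. The owner follows her on that issue and, by symmetry, chooses zero on the other. This is an equilibrium whose action set is a cross. Integration in polar coordinates shows that his actions on the two issues have variances of about $0.91$ and $0.69$, which sum to $1+4\sqrt2/(3\pi)$. His payoff is about $80$.

Three features of this equilibrium turn out to be general. The actions on the manager's issues are uncorrelated. Their variances sum to more than one, the dimension of the cross. And the action jumps as the state varies.

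\section{What can any conversation be about?}

Say that an outcome is \textbf{aligned with $P$}, with \textbf{coverage} $\lambda\in[0,1]^n$, if
\[
\E\big[a^P(a^P)^\top\big]=\diag(\lambda).
\]
Under (R), the action on each issue is then uncorrelated with every other issue, and the errors $\omega_i^P-a_i^P$ are uncorrelated with variances $1-\lambda_i$. So $(\omega,a)$ has the same first and second moments as a lottery over linear outcomes that reveals issue $i$ with probability $\lambda_i$. The \textbf{total coverage} is
\[
\kappa=\Tr\big(V^{-1}\E[aa^\top]\big)=\textstyle\sum_i\lambda_i.
\]

\begin{proposition}\label{p:align}
Suppose the state is elliptical.
\begin{enumerate}[(i)]
\item For any bias and any protocol, every equilibrium outcome is aligned with some $S$-perspective. If its coverage is $\lambda$, the sender's payoff is $\sum_i\lambda_i\sigma_i-\E c$ and the receiver's is $\sum_i\lambda_iv_i$.
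\item If $b=0$, every $S$-perspective and every $\lambda\in[0,1]^n$ arise in this way, from a public lottery over linear equilibria of plain talk. If $\sum_i\lambda_i$ is an integer $k$, the lottery need only use outcomes with $|J|=k$.
\end{enumerate}
\end{proposition}

The idea is that the sender can rotate her story. Normalize $V=I$, and suppose she behaves as though the state were a fixed rotation of the true one. The distribution of play does not change, so neither do her expected costs or the effect of her bias. Only the correlation between state and action changes. Ruling out every such deviation forces $S\,\E[a\omega^\top]$ to be symmetric. The receiver's optimality makes $\E[a\omega^\top]$ symmetric as well, so the two matrices commute.

In the example, the owner would like to hear about the first product. Proposition~\ref{p:align} says that no reporting format, assistant, or schedule of message fees can favor it. In every equilibrium of every protocol, his mean squared errors on the two products are equal.

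The hypothesis on the prior cannot be weakened.

\begin{proposition}\label{p:nec}
Suppose that, for every $S$ and $b$, every equilibrium of cheap talk with two messages is aligned with some $S$-perspective. Then the state is elliptical.
\end{proposition}

This is a converse to part (i) of Proposition~\ref{p:align}. Tarpey (1999) gives a characterization of elliptical laws that corresponds to part (ii).

\section{How much must a conversation convey?}

LR's capacity $k$ is both the dimension of the action set and the total coverage. Without linearity, the two can differ. The \textbf{tangent cone} of $M$ at $a$ is the set of limits of $(q_j-a)/\varepsilon_j$ with $q_j\in M$ and $\varepsilon_j\downarrow0$. Let $d$ be the dimension of its span at the action taken. This random variable is defined in every equilibrium of plain talk.

With a Gaussian state, $d\ge k$ whenever the receiver's response has a derivative of rank $k$ at the message sent. Indeed, every action that the sender can induce lies in $M$, because she induces nearby actions in nearby states.

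\begin{proposition}\label{p:dim}
Suppose the state is Gaussian.
\begin{enumerate}[(i)]
\item In every equilibrium of plain talk, the tangent cone at the action taken is almost surely a linear space, and
\[
\kappa\ \ge\ \E d.
\]
Equality holds if and only if the outcome is linear.
\item Fix an $S$-perspective $P$ and $k\in\{0,\dots,n\}$. Consider the equilibria of plain talk that are aligned with $P$ and have $d=k$ almost surely. The closed convex hull of their coverage vectors is
\[
\Big\{\lambda\in[0,1]^n:\ \textstyle\sum_i\lambda_i\ge k\Big\}.
\]
\end{enumerate}
\end{proposition}

For intuition, note that by Stein's identity, total coverage equals the average responsiveness of the action to the state, jumps included. At a state that lies in $M$, the action responds one for one in each of $d$ directions. If $M$ is curved, the action responds more on one side of $M$ and less on the other. Responsiveness is convex across the states that share an action, and the action is their mean. So curvature can only raise the average, and jumps raise it further.

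Now let $\overline u^k$ and $\underline u^k$ be the receiver's best and worst equilibrium payoffs in LR's game with capacity $k$.

\begin{corollary}\label{c:pay}\
\begin{enumerate}[(i)]
\item With an elliptical state, an equilibrium outcome of any protocol gives the receiver at most $\overline u^k$ if $\kappa\le k$, and at least $\underline u^k$ if $\kappa\ge k$. The first case applies whenever the actions lie in a $k$-dimensional subspace.
\item With a Gaussian state, an equilibrium of plain talk with $\E d\ge k$ gives the receiver at least $\underline u^k$, and strictly more if it is not linear.
\end{enumerate}
\end{corollary}

LR's Propositions 3 and 4, which include their ranking of senders by synchronization, are statements about $\overline u^k$ and $\underline u^k$. With an elliptical state, they therefore hold for the class of all equilibrium outcomes with $\kappa=k$. With a Gaussian state, their conclusions about $\underline u^k$ also hold for the class of all $k$-dimensional equilibria of plain talk. Their conclusions about $\overline u^k$ do not extend to that class: by Proposition~\ref{p:dim}(ii), its payoffs approach those of full information.

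\section{When is a conversation linear?}

Proposition~\ref{p:align} identifies second moments, whereas LR identify the action rule itself. Continuity recovers their conclusion, with no assumption on the prior.

\begin{proposition}\label{p:cont}
Let $b=0$ and $c=0$, and let the receiver respond to messages through any map $D$. Suppose the sender's strategy $C$ is a best reply in every state in $\real^n$, condition (R) holds, and $D\circ C$ is continuous. Then the outcome is linear.
\end{proposition}

If $D$ is linear, then $D\circ C$ is a linear projection and hence continuous. So Proposition~\ref{p:cont} contains the necessity half of LR's result. It applies equally to a receiver who is limited to polynomials of a given degree, and to one who is not limited at all.

It would be more satisfying to assume regularity only of $D$, as LR do. That is not enough.

\begin{proposition}\label{p:counter}
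Suppose the state is Gaussian, $1\le k\le n-1$, and messages lie in $\real^k$.
\begin{enumerate}[(i)]
\item For every $S$, plain talk has a nonlinear equilibrium in which $D$ is Lipschitz and has rank $k$ at almost every message sent.
\item There is an $\eta_0>0$ with the following property. If two distinct issues have $1\le\sigma_i/\sigma_j<1+\eta_0$, then plain talk has a nonlinear equilibrium in which $D$ is continuously differentiable and has rank $k$ everywhere.
\end{enumerate}
\end{proposition}

Part (i) is the elementary construction of Section~\ref{s:ex}. Part (ii) starts from the observation of Hastie and Stuetzle (1989) that a circle is self-consistent for a rotation-invariant law in the plane. That example needs equal weights, so a genericity assumption might seem to dispose of it. I show that the circle deforms into an oval when the weights separate. The difficulty is that the set of states choosing a given action depends on the whole curve.

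\section{What remains to be said?}

\paragraph{Other priors.}
Alignment fails outside the elliptical class, but it fails gradually. Let $\delta$ be the quadratic Wasserstein distance from the law of $V^{-1/2}\omega$ to the set of laws invariant under orthogonal maps.

\begin{proposition}\label{p:robust}
Let $\beta=2\delta(\sum_i\sigma_i^2)^{1/2}$. For any prior, any equilibrium outcome, any $S$-perspective $P$, and $i\ne j$,
\[
|\sigma_i-\sigma_j|\cdot\big|\E[a_i^Pa_j^P]\big|\le\sqrt{\beta^2+2\beta(\sigma_i+\sigma_j)}.
\]
\end{proposition}

\paragraph{Heavy tails.}
Proposition~\ref{p:dim} does not extend to all elliptical states. Let $n=2$ and $S=V=I$, with $\omega\ne0$ almost surely. Reporting the direction of $\omega$ is an equilibrium whose actions form a circle of radius $\E|\omega|$. Here $d=1$ and $\kappa=(\E|\omega|)^2$, and heavy tails can make $\kappa$ arbitrarily small.

\paragraph{Open questions.}
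The proof of Proposition~\ref{p:nec} varies the bias. I do not know whether alignment of all unbiased cheap-talk equilibria, for every $S$, already forces ellipticity. Nor do I know whether Proposition~\ref{p:counter}(ii) holds for every $S$.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Asplund, E. (1973). Differentiability of the metric projection in finite-dimensional Euclidean space. \emph{Proc. Amer. Math. Soc.} 38, 218--219.

Bizzotto, J., and N. Hancart (2026). Simple communication. arXiv:2509.09621v5.

Borwein, J., and A. Lewis (2006). \emph{Convex Analysis and Nonlinear Optimization}, 2nd ed. Springer.

Crawford, V., and J. Sobel (1982). Strategic information transmission. \emph{Econometrica} 50, 1431--1451.

Duchamp, T., and W. Stuetzle (1996). Extremal properties of principal curves in the plane. \emph{Ann. Statist.} 24, 1511--1520.

Eaton, M. (1986). A characterization of spherical distributions. \emph{J. Multivariate Anal.} 20, 272--276.

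Graf, S., and H. Luschgy (2000). \emph{Foundations of Quantization for Probability Distributions}. Springer.

Hansen, N. R., and A. Sokol (2014). Degrees of freedom for nonlinear least squares estimation. arXiv:1402.2997.

Hastie, T., and W. Stuetzle (1989). Principal curves. \emph{J. Amer. Statist. Assoc.} 84, 502--516.

Kaz{\i}kl{\i}, E., S. Gezici, and S. Y\"uksel (2023). Signaling games in multiple dimensions: Geometric properties of equilibrium solutions. \emph{Automatica}; arXiv:2108.05240.

Lin, X., and C. Liu (2024). Credible persuasion. \emph{J. Polit. Econ.} 132.

Lipnowski, E., and D. Ravid (2026). Communicating about endogenous issues. arXiv:2609.00380.

Luschgy, H., and G. Pag\`es (2002). Functional quantization of Gaussian processes. \emph{J. Funct. Anal.} 196, 486--531.

Munif, H., V. S. Varma, and S. Lasaulce (2026). Strategic Gaussian signaling under linear sensitivity mismatch. arXiv:2602.19292.

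Rochet, J.-C. (1987). A necessary and sufficient condition for rationalizability in a quasi-linear context. \emph{J. Math. Econ.} 16, 191--200.

Tamura, W. (2018). Bayesian persuasion with quadratic preferences. Working paper.

Tarpey, T. (1999). Self-consistency and principal component analysis. \emph{J. Amer. Statist. Assoc.} 94, 456--467.

Tarpey, T., and B. Flury (1996). Self-consistency: A fundamental concept in statistics. \emph{Statist. Sci.} 11, 229--243.

Tarpey, T., L. Li, and B. Flury (1995). Principal points and self-consistent points of elliptical distributions. \emph{Ann. Statist.} 23, 103--112.

Villani, C. (2009). \emph{Optimal Transport: Old and New}. Springer.
\par}

\appendix
\section{Proofs for Main Results}

Multiplying $\omega$, $a$, and $b$ by $V^{-1/2}$, and replacing $S$ and $R$ with $V^{1/2}SV^{1/2}$ and $V^{1/2}RV^{1/2}$, I take $V=I$ unless stated otherwise. An $S$-perspective is then an orthonormal eigenbasis of $S$. Let $\Gamma=\E[aa^\top]$ and $\alpha(\omega)=\E[a\mid\omega]$. By (R),
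\begin{equation}\label{e:gamma}
\Gamma=\E[a\omega^\top],\qquad I-\Gamma=\E[(\omega-a)(\omega-a)^\top].
\end{equation}
So the eigenvalues of $\Gamma$ lie in $[0,1]$. Symmetric matrices have a common orthonormal eigenbasis if and only if they commute. Hence an outcome satisfying (R) is aligned with some $S$-perspective if and only if $S\Gamma=\Gamma S$.

\begin{lemma}\label{l:relabel}
Suppose (S) holds. If $\omega'$ is a random vector on the same probability space as $\omega$, with the same law, then $\E[(\omega'-\omega)^\top S\alpha(\omega)]\le0$.
\end{lemma}
\begin{proof}
Let $T(\omega)=\E[(a-b)^\top S(a-b)+c\mid\omega]$. Up to a term depending only on $\omega'$, a sender in state $\omega'$ values $Q(\cdot\mid\omega)$ at $2\omega'^\top S\alpha(\omega)-T(\omega)$. Put $U(\omega)=2\omega^\top S\alpha(\omega)-T(\omega)$, which is integrable. By (S), almost surely
\[
U(\omega')\ge U(\omega)+2(\omega'-\omega)^\top S\alpha(\omega).
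\]
Take expectations and use $\E U(\omega')=\E U(\omega)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:align}]
(i) Let $K$ be skew-symmetric and $t\in\real$. The matrix $e^{tK}$ is orthogonal, so Lemma~\ref{l:relabel} applies to $\omega'=e^{tK}\omega$. With \eqref{e:gamma}, it gives
\[
\Tr\big[(e^{tK}-I)^\top S\Gamma\big]\le0.
\]
Equality holds at $t=0$, so differentiation yields $\Tr(K^\top S\Gamma)=0$. Since $K$ was arbitrary, $S\Gamma$ is symmetric. Thus $S\Gamma=\Gamma S$.

The receiver's payoff is $\E[2\omega^\top Ra-a^\top Ra]=\Tr(R\Gamma)=\sum_i\lambda_iv_i$. Because $\E a=0$, the sender's payoff is $\Tr(S\Gamma)-\E c=\sum_i\lambda_i\sigma_i-\E c$.

(ii) Every linear outcome satisfies \eqref{e:plain}. The first condition holds because the sender's loss is separable across issues. The second holds because reversing the signs of the issues outside $J$ preserves the law of $\omega$. This outcome has coverage $\one_J$. Every $\lambda\in[0,1]^n$ is a convex combination of such vectors, and of those with $|J|=k$ if $\sum_i\lambda_i=k$. Draw $J$ publicly with the corresponding probabilities.
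\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:nec}]
Fix a unit vector $\theta$ and a number $\tau$ such that $q=\Pr(\theta\cdot\omega>\tau)\in(0,1)$. Let $g=\E[\omega\one\{\theta\cdot\omega>\tau\}]$, so that $\theta\cdot g>0$. If the sender reports whether $\theta\cdot\omega>\tau$, the receiver chooses $a_+=g/q$ or $a_-=-g/(1-q)$. Define
\[
S=\frac{\theta\theta^\top}{\theta\cdot g}+I-\frac{gg^\top}{|g|^2},\qquad b=\frac{a_++a_-}{2}-\tau\theta.
\]
Then $S$ is positive definite and $Sg=\theta$. The sender's gain from $a_+$ over $a_-$ is
\[
2(a_+-a_-)^\top S\Big(\omega+b-\frac{a_++a_-}2\Big)=\frac{2(\theta\cdot\omega-\tau)}{q(1-q)}.
\]
So this report is an equilibrium, with $\Gamma=gg^\top/(q(1-q))$. By hypothesis $\Gamma$ commutes with $S$. Hence $g$ is an eigenvector of $S$, and so is parallel to $\theta$.

It follows that $\E[(z\cdot\omega)\one\{\theta\cdot\omega>\tau\}]=0$ for every $z\perp\theta$. This is also true when $q\in\{0,1\}$, so it holds for all $\tau$. Therefore $\E[z\cdot\omega\mid\theta\cdot\omega]=0$. The characteristic function of $\omega$ is continuously differentiable, and its derivative at $t\theta$ in direction $z$ is $i\E[(z\cdot\omega)e^{it\theta\cdot\omega}]=0$. It is thus constant on every sphere centered at the origin, so the law of $\omega$ is invariant under orthogonal maps.
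\end{proof}

\begin{lemma}\label{l:convex}
Suppose (R) holds and $a$ is almost surely the nearest point to $\omega$ in a closed convex set $M$. Then the outcome is linear, with $|J|=\dim M$.
\end{lemma}
\begin{proof}
For each $q\in M$, convexity gives $(\omega-a)^\top S(q-a)\le0$. By (R), the left side has mean zero, so it vanishes almost surely. Apply this to a countable dense subset of $M$. It follows that $a$ is almost surely the $S$-orthogonal projection of $\omega$ onto the affine hull of $M$. This hull contains $\E a=0$. So $a=\Pi\omega$, where $\Pi$ is idempotent, has rank $\dim M$, and makes $S\Pi$ symmetric. By \eqref{e:gamma}, $\Pi=\Gamma$ is symmetric too. Hence $\Pi$ and $S$ have a common orthonormal eigenbasis, in which $\Pi$ is diagonal with entries in $\{0,1\}$.
\end{proof}

I combine Lemma~\ref{l:convex} with the Bunt--Motzkin theorem: a closed subset of a Euclidean space is convex if every point of the space has a unique nearest point in it (Borwein and Lewis, 2006, Section~9.2).

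\paragraph{Setup for Proposition~\ref{p:dim}.}
Fix an equilibrium of plain talk with a Gaussian state. It is now convenient to make the sender's norm Euclidean. Let $x=S^{1/2}\omega$ and $y=S^{1/2}a$, and write $M$ for the support of $y$. This change leaves $d$ unaffected. The vector $x$ is Gaussian with some covariance $W$ and density $\varphi$, and \eqref{e:gamma} gives $\kappa=\E[x^\top W^{-1}y]$. Define
\[
u(z)=\max_{q\in M}\big(z\cdot q-\tfrac12|q|^2\big)=\tfrac12|z|^2-\tfrac12\dist(z,M)^2.
\]
This function is convex. Every nearest point to $z$ in $M$ is a subgradient of $u$ at $z$.

I use Alexandrov's theorem in the following form (Villani, 2009, Theorem~14.25). At almost every $z$, the function $u$ is differentiable, and there is a positive semidefinite matrix $H(z)$ such that, as $w\to0$,
\begin{align*}
u(z+w)&=u(z)+\nabla u(z)\cdot w+\tfrac12w^\top H(z)w+o(|w|^2),\\
\partial u(z+w)&=\nabla u(z)+H(z)w+o(|w|).
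\end{align*}
The second expansion holds uniformly over subgradients. Moreover, the distributional Hessian of $u$ is a positive semidefinite matrix measure whose absolutely continuous part has density $H(\cdot)$. Let $\nu\ge0$ be the trace of its singular part.

Almost surely, then, $y=\nabla u(x)$ and $H=H(x)$ is defined. Let $F(y)$ be the set of points that have $y$ as a nearest point in $M$. It is closed and convex, and it contains $x$ and $y$. On $F(y)$, the function $u(z)=z\cdot y-\frac12|y|^2$ is affine. For $t\in[0,1]$, put $x_t=y+t(x-y)$ and
\[
G_t(w)=u(x_t+w)-u(x_t)-y\cdot w\ \ge0.
\]
At the two ends,
\begin{equation}\label{e:ends}
G_0(w)=\tfrac12|w|^2-\tfrac12\dist(y+w,M)^2,\qquad G_1(w)=\tfrac12w^\top Hw+o(|w|^2).
\end{equation}

\begin{lemma}\label{l:tangent}
Almost surely, the tangent cone of $M$ at $y$ equals $\ran H$, and $\dist(y+\varepsilon v,M)=o(\varepsilon)$ for every $v\in\ran H$.
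\end{lemma}
\begin{proof}
A nearest point to $x+\varepsilon w$ is a subgradient of $u$ there, so it equals $y+\varepsilon Hw+o(\varepsilon)$. This proves the distance estimate and shows that $\ran H$ lies in the tangent cone.

For the converse, consider the conditional law of $x$ given $y$. It is supported in $F(y)$ and has mean $y$. The mean of a law lies in the relative interior of the closed convex hull of its support, since any supporting hyperplane through the mean contains the support. So, almost surely, $y-s(x-y)\in F(y)$ for some $s>0$. This means that
\[
(x-y)\cdot(q-y)\ge-\frac{|q-y|^2}{2s}\qquad\text{for all }q\in M.
\]
Using $q$ as a candidate in the maximum that defines $u(x+w)$,
\[
G_1(w)\ge(x-y+w)\cdot(q-y)-\tfrac12|q-y|^2\ge w\cdot(q-y)-\tfrac12(1+s^{-1})|q-y|^2.
\]
Now let $v$ be a tangent vector, so that $q_j=y+\varepsilon_jv+o(\varepsilon_j)$ for some $q_j\in M$. Let $w\in\ker H$. Apply the last inequality to $q_j$ and $\varepsilon_jw$, divide by $\varepsilon_j^2$, and use \eqref{e:ends}. In the limit, $w\cdot v\le\frac12(1+s^{-1})|v|^2$. Since $w$ can be rescaled freely, $v\perp\ker H$. That is, $v\in\ran H$.
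\end{proof}

\begin{lemma}\label{l:defect}
Let $\mu_1,\dots,\mu_d$ be the positive eigenvalues of $H$. Then
\[
\kappa\ \ge\ \E d+\E\sum_{j=1}^d\frac{(1-\mu_j)^2}{1+\mu_j}+\int\varphi\,d\nu.
\]
\end{lemma}
\begin{proof}
\emph{Step 1: Stein's identity.} Since $\nabla\varphi(z)=-\varphi(z)W^{-1}z$,
\begin{equation}\label{e:stein}
\kappa=-\int\nabla\varphi\cdot\nabla u=\int\varphi\,d(\Delta u)=\E\Tr H+\int\varphi\,d\nu.
\end{equation}
To justify the integration by parts, multiply $\varphi$ by smooth cutoffs that increase to one and have uniformly bounded gradients. Monotone convergence applies to the nonnegative measure $\Delta u$. Dominated convergence applies on the other side, because $|\nabla u(z)|\le2|z|+\dist(0,M)$. In particular, $\E\Tr H<\infty$.

\emph{Step 2: Jensen's inequality.} We have $\E[x_{1/2}\mid y]=y$. Convexity gives $\E[u(x_{1/2}+w)\mid y]\ge u(y+w)$ for each fixed $w$. Because $u$ is affine on $F(y)$, also $\E[u(x_{1/2})\mid y]=u(y)$. Therefore
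\begin{equation}\label{e:jensen}
\E G_{1/2}(w)\ge\E G_0(w).
\end{equation}

\emph{Step 3: A lower bound for $G_0$.} Let $\Pi$ be the orthogonal projection onto $\ran H$. By Lemma~\ref{l:tangent}, $\dist(y+\varepsilon w,M)\le\varepsilon|w-\Pi w|+o(\varepsilon)$. So \eqref{e:ends} gives $\liminf_{\varepsilon\downarrow0}2\varepsilon^{-2}G_0(\varepsilon w)\ge|\Pi w|^2$. Sum over the standard basis $e_1,\dots,e_n$. Since $G_0\ge0$, Fatou's lemma yields
\begin{equation}\label{e:lower}
\liminf_{\varepsilon\downarrow0}\ 2\varepsilon^{-2}\sum_i\E G_0(\varepsilon e_i)\ge\E d.
\end{equation}

\emph{Step 4: An upper bound for $G_{1/2}$.} The function $u$ is convex, and it is affine between $x$ and $y$. So whenever $w=(w_1+w_0)/2$,
\[
G_{1/2}(w)\le\tfrac12G_1(w_1)+\tfrac12G_0(w_0)\le\tfrac12G_1(w_1)+\tfrac14|w_0|^2.
\]
Choosing $w_1=0$ gives the uniform bound $G_{1/2}(w)\le|w|^2$. Choosing $w_1=2(I+H)^{-1}w$ and $w_0=Hw_1$ gives
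\[
\limsup_{\varepsilon\downarrow0}\ 2\varepsilon^{-2}G_{1/2}(\varepsilon w)\le\tfrac12w_1^\top(H+H^2)w_1=2w^\top H(I+H)^{-1}w.
\]
The uniform bound permits the reverse Fatou lemma, so
\begin{equation}\label{e:upper}
\limsup_{\varepsilon\downarrow0}\ 2\varepsilon^{-2}\sum_i\E G_{1/2}(\varepsilon e_i)\le\E\sum_{j=1}^d\frac{2\mu_j}{1+\mu_j}.
\end{equation}

\emph{Step 5: Conclusion.} Combine \eqref{e:jensen}, \eqref{e:lower}, and \eqref{e:upper} with the identity
\[
\frac{4\mu}{1+\mu}=1+\mu-\frac{(1-\mu)^2}{1+\mu}.
\]
The result is
\[
2\,\E d\le\E d+\E\Tr H-\E\sum_{j=1}^d\frac{(1-\mu_j)^2}{1+\mu_j}.
\]
Substituting \eqref{e:stein} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:dim}]
(i) Lemma~\ref{l:tangent} shows that the tangent cone is a linear space, and Lemma~\ref{l:defect} gives $\kappa\ge\E d$. A linear outcome has $\kappa=d=|J|$.

Conversely, suppose $\kappa=\E d$. As $\varphi>0$, Lemma~\ref{l:defect} forces $\nu=0$ and forces the eigenvalues of $H(z)$ to lie in $\{0,1\}$ for almost every $z$. A positive semidefinite matrix measure with zero trace vanishes. So the distributional Hessian of $u$ is a bounded function, and $u$ is continuously differentiable. Every $z$ therefore has the unique nearest point $\nabla u(z)$ in $M$. By the Bunt--Motzkin theorem $M$ is convex, and Lemma~\ref{l:convex} shows that the outcome is linear.

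(ii) By (i), all the coverage vectors lie in the stated polytope. Its vertices are the vectors $\one_J$ with $|J|\ge k$, so it suffices to approximate each of them.

Let the sender reveal $k$ of the issues in $J$ and omit those outside $J$. On each remaining issue, let her report the nearest point in an optimal $N$-point quantizer of the standard normal law. Each point of such a quantizer is the mean of its cell, and its mean squared error tends to zero as $N\to\infty$ (Graf and Luschgy, 2000). The issues are independent and the sender's loss is separable. So \eqref{e:plain} holds, and the outcome is aligned with $P$. The action set is a finite union of parallel $k$-dimensional affine subspaces, so $d=k$. The coverage tends to $\one_J$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:pay}]
By Proposition~\ref{p:align}, the receiver's payoff is $\lambda\cdot v$. If $\kappa=k$, this is an average of payoffs of linear outcomes with $|J|=k$, so it lies in $[\underline u^k,\overline u^k]$. Otherwise, raise or lower coordinates of $\lambda$ until they sum to $k$, and recall that every $v_i$ is positive. If the actions lie in a $k$-dimensional subspace, at most $k$ of the $\lambda_i$ are nonzero, so $\kappa\le k$. For (ii), Proposition~\ref{p:dim} gives $\kappa\ge k$, strictly so if the outcome is not linear.
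\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cont}]
Let $M$ be the closure of the range of $D$. For every $z$, the action $D(C(z))$ is a nearest point to $z$ in $M$. Let $q\ne z$ be any nearest point to $z$. Every point strictly between $q$ and $z$ has $q$ as its unique nearest point, so $D\circ C=q$ on that open segment. By continuity, $D(C(z))=q$. Nearest points are therefore unique, $M$ is convex, and Lemma~\ref{l:convex} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:counter}]
Work in the coordinates of an $S$-perspective. Suppose $\gamma:\real\to\real^2$ traces the action set of a nonlinear equilibrium for issues $1$ and $2$ alone. Define
\[
D(m)=(\gamma(m_1),m_2,\dots,m_k,0,\dots,0),
\]
and let the sender use a single message for each action. Independence and separability make this a nonlinear equilibrium, and $D$ has rank $k$ wherever $\gamma'\ne0$. So it suffices to treat $n=2$ and $k=1$.

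(i) Let $\gamma$ be a piecewise linear path of unit speed, with locally finitely many corners, whose image is the union of the two axes. The sender selects the axis on which $\sigma_i(\omega_i^P)^2$ is larger. Given the selected coordinate, the other is symmetric about zero, so \eqref{e:plain} holds. The countably many actions at corners have probability zero.

(ii) Let $1+\eta=\sigma_1/\sigma_2$. After rescaling the second issue, the sender's loss is proportional to squared Euclidean distance. The state then has a density proportional to
\[
\varphi_\eta(z)=\exp\big(-\tfrac12z_1^2-\tfrac12(1+\eta)z_2^2\big).
\]
Let $\xi(\theta)=(\cos\theta,\sin\theta)$. Take a $2\pi$-periodic $C^2$ function $h$ with $\rho=h+h''>0$. Then $\gamma=h\xi+h'\xi'$ has derivative $\rho\xi'\ne0$. It traces the boundary of a strictly convex body $B$ with support function $h$ and outer normal $\xi$. I look for $h$ near the constant $h_*=\sqrt{\pi/2}$.

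\emph{Step 1: The sender's reply.} The states that have $\gamma(\theta)$ as a nearest point are $\gamma(\theta)+t\xi(\theta)$ with $t\ge-r(\theta)$. Here $r(\theta)$ is the radius of the largest disc in $B$ that touches $\gamma(\theta)$. Comparing support functions gives
\[
r(\theta)=\inf_{0<|s|\le\pi}\frac{h(\theta+s)-\gamma(\theta)\cdot\xi(\theta+s)}{1-\cos s}
=\inf_{0<|s|\le\pi}\frac{\int_0^s\rho(\theta+q)\sin(s-q)\,dq}{1-\cos s}.
\]
The second equality holds because both numerators solve $f''(s)+f(s)=\rho(\theta+s)$ with $f(0)=f'(0)=0$. Each ratio on the right is an average of $\rho(\theta+\cdot)$, with nonnegative weights that depend only on $s$. Hence $r$ is continuous and $\min\rho\le r\le\rho$. Moreover, $h\mapsto r$ is Lipschitz from $C^2$ to $C^0$, and $r=\rho$ when $h=h_*$.

\emph{Step 2: The receiver's reply.} On the set $\{t>-r(\theta)\}$, with $\theta$ taken modulo $2\pi$, the map $(\theta,t)\mapsto\gamma+t\xi$ is injective and has Jacobian $\rho+t>0$. Its image omits only the image of the graph $t=-r(\theta)$, which is null. So \eqref{e:plain} holds if, for every $\theta$,
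\[
\int_{-r}^\infty t(\rho+t)\,\varphi_\eta(\gamma+t\xi)\,dt=0.
\]
Substitute $s=\rho+t$. The left side becomes $\Phi(h,\eta)(\theta)=\Psi(\theta,h,h',h'',\rho-r,\eta)$, where
\[
\Psi(\theta,h_0,h_1,h_2,\ell,\eta)=\int_\ell^\infty s(s-h_0-h_2)\,\varphi_\eta\big((s-h_2)\xi(\theta)+h_1\xi'(\theta)\big)\,ds.
\]

\emph{Step 3: A fixed point.} The function $\Psi$ is smooth for $\eta>-1$. For $j=1,2,3$, the integrals $\int_0^\infty s^je^{-s^2/2}ds$ equal $1$, $h_*$, and $2$. At $(\theta,h_*,0,0,0,0)$, therefore,
\[
\Psi=0,\qquad\partial_{h_0}\Psi=-1,\qquad\partial_{h_1}\Psi=0,\qquad\partial_{h_2}\Psi=1-\tfrac\pi2,\qquad\partial_\ell\Psi=0.
\]
The last equality is what controls the nonlocal term $\rho-r$. Define $Lf=-f-(\frac\pi2-1)f''$ on $2\pi$-periodic functions. No integer $j$ satisfies $(\frac\pi2-1)j^2=1$, so $L$ is an isomorphism from $C^2$ onto $C^0$.

By Step 1 and the mean value theorem, the map $h\mapsto\Phi(h,\eta)-L(h-h_*)$ has an arbitrarily small Lipschitz constant from $C^2$ to $C^0$, provided $h$ is confined to a small enough ball around $h_*$ and $\eta$ is small enough. Also, $\Phi(h_*,\eta)\to0$ uniformly as $\eta\to0$. So for all small $\eta$, the map
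\[
h\mapsto h-L^{-1}\Phi(h,\eta)
\]
is a contraction of a small closed ball around $h_*$, on which $\rho>0$. Its fixed point solves $\Phi(h,\eta)=0$. The resulting action set is a closed curve, so the equilibrium is not linear.
\end{proof}

\section{Proofs for Discussion Section}

\begin{proof}[Proof of Proposition~\ref{p:robust}]
Use the coordinates of $P$, so that $V=I$ and $S=\diag(\sigma)$. Write $\|\cdot\|$ for the $L^2$ norm. Fix $\delta'>\delta$, and couple $\omega$ with an orthogonally invariant $\zeta$ such that $\|\omega-\zeta\|\le\delta'$.

Let $O$ be orthogonal. Since $O\zeta$ has the law of $\zeta$, we can enlarge the probability space and find $\omega'$ such that $(\omega',O\zeta)$ has the law of $(\omega,\zeta)$. Then $\|\omega'-O\omega\|\le2\delta'$. Also, $\|S\alpha(\omega)\|^2\le\Tr(S\Gamma S)\le\sum_i\sigma_i^2$. By Lemma~\ref{l:relabel} and the Cauchy--Schwarz inequality,
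\[
\Tr\big[(O-I)^\top S\Gamma\big]\le\E\big[(O\omega-\omega')^\top S\alpha(\omega)\big]\le2\delta'\Big(\sum_i\sigma_i^2\Big)^{1/2}.
\]
Letting $\delta'\downarrow\delta$, the left side is at most $\beta$.

Now take $O$ to be a rotation through an angle $t$ in the $(i,j)$ plane. Put $X=\sigma_i\Gamma_{ii}+\sigma_j\Gamma_{jj}$ and $Y=(\sigma_i-\sigma_j)\Gamma_{ij}$. With a suitable orientation, the inequality reads $(\cos t-1)X+Y\sin t\le\beta$. Maximizing over $t$ gives $\sqrt{X^2+Y^2}\le X+\beta$. Hence $Y^2\le\beta^2+2\beta X\le\beta^2+2\beta(\sigma_i+\sigma_j)$.
\end{proof}

\end{document}
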